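\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\vg}{\vec{\gamma}}
\newcommand{\bxi}{\bar{\xi}}
\newcommand{\Kz}{\mathsf{K}^0}
\newcommand{\smatrix}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\DeclareMathOperator*{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\begin{document}

\title{Eisenstein cocycles from norms in $K_2$}
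\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Steinberg symbols of cyclotomic units and of Siegel units define maps from the homology of $X_1(N)$ to $K_2$. Sharifi and Venkatesh used motivic cohomology to show that, away from the level, the first map is Eisenstein and the second is Hecke equivariant. We deduce both theorems from one identity, proved by subdividing plane cones and taking norms. In the cyclotomic case the identity holds integrally. In the modular case it holds up to torsion, and a short argument shows that the relevant group is torsion-free.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an integer $N\ge5$; for smaller $N$ the curve $X_1(N)$ has genus zero and there is nothing to prove. Put $\Gamma=\Gamma_1(N)$ and $R=\Z[\frac1{6N}]$, and let $H$ be the group of coinvariants of complex conjugation on $H_1(X_1(N)(\C),\Z)$. This paper concerns two homomorphisms
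\[
 \Pi_N\colon H\to K_2(\Z[\mu_N])/Z_N,\qquad
 z_N\colon H\to K_2(X_1(N))\otimes R.
\]
Here $Z_N$ is the group of order at most $2$ generated by $\{-1,-\zeta\}$, for a primitive $N$th root of unity $\zeta$. By $K_2$ of a smooth curve over $\Q$ we mean the kernel of the tame symbols on $K_2$ of its function field. This is the motivic cohomology group $H^2(\,\cdot\,,\Z(2))$ used in \cite[\S7.4]{SV}.

Both maps have explicit formulas. Every class in $H$ has the form $\vg=\{0\to\gamma0\}$ with $\gamma\in\Gamma$. A \emph{connecting sequence} for $\gamma$ is a sequence of column vectors $v_i=(b_i,d_i)\in\Z^2$, running from $v_0=(0,1)$ to $v_k=\gamma v_0$, such that
\[
 v_{i-1}\wedge v_i=b_{i-1}d_i-b_id_{i-1}=1\qquad\text{and}\qquad N\nmid d_i.
\]
It expresses $\vg$ as the sum of the Manin symbols $[d_i:-d_{i-1}]$. Let $\sigma_d$ be the automorphism $\zeta\mapsto\zeta^d$. Let $g_u$ be the Siegel unit $g_{0,u/N}$ on $Y_1(N)$, and let $T'_\ell$ and $[d]'$ be the Hecke and diamond operators on $K_2$, recalled in \S\ref{siegel}.

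\begin{thmA}
There is a homomorphism $\Pi_N\colon H\to K_2(\Z[\mu_N])/Z_N$ such that
\[
 \Pi_N(\vg)=\sum_{i=1}^k\{1-\zeta^{d_i},1-\zeta^{-d_{i-1}}\}
\]
for every connecting sequence. For $d$ prime to $N$ and every prime $\ell\nmid N$, it satisfies
\[
 \Pi_N\circ\langle d\rangle=\sigma_d\circ\Pi_N,\qquad \Pi_N\circ T_\ell=(\ell+\sigma_\ell)\circ\Pi_N.
\]
\end{thmA}

\begin{thmB}
There is a homomorphism $z_N\colon H\to K_2(X_1(N))\otimes R$ such that
\[
 z_N(\vg)=\sum_{i=1}^k\{g_{d_i},g_{-d_{i-1}}\}
\]
for every connecting sequence. For $d$ prime to $N$ and every prime $\ell\nmid N$, it satisfies
\[
 z_N\circ\langle d\rangle=[d]'\circ z_N,\qquad z_N\circ T_\ell=T'_\ell\circ z_N.
\]
\end{thmB}

These are the two main theorems of Sharifi and Venkatesh \cite{SV}, and our purpose is to give a short proof of them. Theorem A is the integral statement of \cite[\S4.3]{SV}, including its $2$-part. Theorem B is a little stronger than the statement of \cite[\S7.4]{SV}. There the prime $5$ is also inverted, and the map is defined indirectly and shown to satisfy the explicit formula only modulo a subgroup. We check in \S\ref{compare} that the two maps agree.

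\subsection{Background on the two maps}

With $2$ inverted, $\Pi_N$ is due to Busuioc \cite{Bu} and Sharifi \cite{Sh1}. Fukaya and Kato \cite{FK} proved its Eisenstein property on $p$-parts for $p\mid N$, using a $p$-adic version of $z_N$. The three-term relation for Siegel units, which underlies $z_N$, was studied by Goncharov \cite{Go} and Brunault \cite{Br1}. It is proved with rational coefficients in \cite{BPPS} and with coefficients in $R$ in \cite{Br2}, and Xu \cite{X2} gives further integral refinements.

Sharifi and Venkatesh obtain the two maps by specializing cocycles valued in $K_2$ of the function fields of $\gm^2$ and of the square of the universal elliptic curve. Their elliptic case uses the Fourier--Mukai transform, an integral Riemann--Roch theorem, and the removal of an auxiliary prime. Lecouturier and Wang \cite{LW} and Xu \cite{X1} extended the Eisenstein property of $\Pi_N$ to the operators at primes dividing $N$, which we do not consider. These proofs also pass through the motivic cohomology of a torus; see the survey \cite{Sh2}.

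\subsection{The approach}

Cyclotomic units and Siegel units both satisfy a distribution relation and a three-term relation in $K_2$. It is an idea of Stevens \cite{St}, carried out for Siegel units by Busuioc, Park, Patashnick and Stevens \cite{BPPS}, that two such relations give a $\GL_2(\Q)$-invariant modular symbol valued in distributions. Solomon's Shintani cocycles \cite{So} are a precursor. The construction of \cite{BPPS} sums over division points and works modulo torsion. Since $K_2$ of a number field is a torsion group, the same procedure applied to cyclotomic units would give zero.

Our first step is to replace sums over division points by \emph{norms} from the schemes of division points. The construction then takes place over the ground field and loses no torsion. It proves Theorem A using only the Steinberg relation and the formal properties of norms in $K_2$ of number fields. As in \cite[\S5]{SV}, we keep track of $2$-torsion by using rays in place of lines.

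For Siegel units the same argument proves Theorem B up to torsion. Our second step is to show that the prime-to-$6N$ torsion in $K_2(Y_1(N))$ comes from $K_2(\Q)$, so that it is detected at one cusp. This is the only step that uses substantial outside results, namely Suslin's description of torsion in $K_2$ of a field, the good reduction of $X_1(N)$, and the Oort--Tate classification. None of them involves Hecke operators.

\subsection{An outline}

Section \ref{formal} proves the common identity, Theorem \ref{main}. Section \ref{cyclo} applies it to $\gm$, and Section \ref{modular} to an elliptic curve. No result of \cite{SV} is used in the proofs of Theorems A and B.

\section{A cocycle on rational cones}\label{formal}

In \S\ref{norms} we fix notation for norms and list the relations we need. In \S\ref{cones} we attach a class in $K_2$ to a cone, and in \S\ref{homology} we pass to homology. All fields have characteristic zero.

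\subsection{Norms and symbols}\label{norms}

Let $Z$ be a finite \'etale scheme over a field $F$. Given a class $a(z)\in K_2(F(z))$ at each closed point $z$, put
\[
 \Tr_{z\in Z}a(z)=\sum_z\Nm_{F(z)/F}a(z)\in K_2(F).
\]
We use the following standard properties of the norm \cite[\S14]{Mi}, \cite[\S7.3]{GS}.
\begin{itemize}
\item It is transitive, so a trace can be computed fiber by fiber along a morphism $Z\to Z'$.
\item It satisfies the projection formula $\Nm\{a,b\}=\{\Nm a,b\}$ for $b\in F^\times$.
\item The trace commutes with base change. Over $\bar F$ it becomes the sum over geometric points.
\item Restriction followed by the norm is multiplication by the degree. Hence $K_2(F)\otimes\Q$ injects into $K_2(\bar F)\otimes\Q$.
\end{itemize}

Let $G$ be $\gm$ or an elliptic curve over $F$, written additively, and let $\Lambda$ be $\Z$ or $\Q$. Suppose that for every finite extension $F'/F$ and every nonzero torsion point $x\in G(F')$ we are given $g(x)\in F'^\times\otimes\Lambda$, compatibly with $F$-embeddings of fields. Put
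\[
 c(x,y)=\{g(y),g(-x)\}\in K_2(F')\otimes\Lambda.
\]
Throughout this section we assume the following, for all such $x$ and $y$.
\begin{itemize}
\item[(D)] For $n\ge1$, we have $\prod_{nx'=x}g(x')=g(x)$, the product being over geometric points.
\item[(M)] We have $c(x,x)=0$, and $c(x,y)=c(x,x+y)+c(x+y,y)$ if $x+y\ne0$.
\end{itemize}
The product in (D) is a norm, so two applications of the projection formula give
\begin{equation}\label{dist}
 \Tr_{mx'=x,\ ny'=y}c(x',y')=c(x,y)\qquad(m,n\ge1).
\end{equation}

\subsection{The class of a cone}\label{cones}

A \emph{ray} is a set $\Q_{>0}v$ with $0\ne v\in\Q^2$. A \emph{cone} is a pair of rays $(\alpha,\beta)$ with $v\wedge w>0$ for $v\in\alpha$ and $w\in\beta$. Let $L\subset\Q^2$ be a lattice, and let $\phi\colon L\to G(F')$ be a homomorphism with finite image. Call a ray \emph{good} for $\phi$ if $\phi$ is nonzero on the primitive vector of $L$ that lies on it.

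Given a cone $(\alpha,\beta)$ of good rays, choose $v\in\alpha$ and $w\in\beta$ such that $L'=\Z v+\Z w$ contains $L$. The extensions $\phi'\colon L'\to G$ of $\phi$ form a finite \'etale $F'$-scheme. The primitive vectors of $L$ on $\alpha$ and $\beta$ are integer multiples of $v$ and $w$, so $\phi'(v)$ and $\phi'(w)$ are nonzero. Define
\[
 \xi_\phi(\alpha,\beta)=\Tr_{\phi'|_L=\phi}c(\phi'(v),\phi'(w))\in K_2(F')\otimes\Lambda.
\]
If $v,w$ is a basis of $L$, this is just $c(\phi(v),\phi(w))$.

\begin{proposition}\label{xi}
The class $\xi_\phi(\alpha,\beta)$ is independent of $v$ and $w$, and it has the following properties.
\begin{itemize}
\item[a.] If a good ray $\rho$ lies strictly inside the cone, then $\xi_\phi(\alpha,\beta)=\xi_\phi(\alpha,\rho)+\xi_\phi(\rho,\beta)$.
\item[b.] If $L_1\supset L$ is a lattice, then $\xi_\phi(\alpha,\beta)=\Tr_{\phi_1}\xi_{\phi_1}(\alpha,\beta)$, where $\phi_1$ runs over the extensions of $\phi$ to $L_1$.
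\item[c.] If $h\in\GL_2(\Q)$ has positive determinant, then $\xi_{\phi\circ h}(h^{-1}\alpha,h^{-1}\beta)=\xi_\phi(\alpha,\beta)$.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{dist} and transitivity, replacing $(v,w)$ by $(v/m,w/n)$ does not change the trace. Any two choices have a common refinement of this form.

For a, choose $v\in\alpha$ and $w\in\beta$ with $v+w\in\rho$, and divide both by one integer so that $L\subset L'$. The pairs $(v,v+w)$ and $(v+w,w)$ are also bases of $L'$. All three classes are therefore traces over the same scheme, and (M) gives the identity. For b, choose $L'\supset L_1$ and use transitivity. Part c is transport of structure.
\end{proof}

\subsection{Maps on the homology of $X_1(N)$}\label{homology}

The following lemma shows that connecting sequences exist. It is a variant of a lemma in \cite[\S4.2]{SV}.

\begin{lemma}\label{connect}
Let $r>1$, and call a primitive vector $(b,d)\in\Z^2$ bad if $r\mid d$. Any two primitive vectors that are not bad can be joined by a sequence $(v_i)$ with $v_{i-1}\wedge v_i=1$ and no bad term.
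\end{lemma}

\begin{proof}
Consider the Farey graph, whose vertices are primitive vectors up to sign and whose edges are the pairs with wedge product $\pm1$. It is connected by the Euclidean algorithm. No two bad vertices are adjacent, and the neighbors $u+jv$ ($j\in\Z$) of a vertex $v$ form a path. So a path can be rerouted around each of its bad vertices.

Choosing signs along the path gives a sequence of the required kind, except that it may end at $-w$ instead of the desired vector $w$. In that case append $u,w$, where $u\wedge w=1$ and $u$ is not bad. Such a $u$ exists because $u$ and $u+w$ cannot both be bad.
\end{proof}

We recall the operators on modular symbols. For $d$ prime to $N$, choose $\delta_d\in\Gamma_0(N)$ with lower right entry congruent to $d$ modulo $N$. For a prime $\ell\nmid N$, we have $\Gamma\smatrix{1&0\\0&\ell}\Gamma=\coprod_{j=0}^\ell\Gamma h_j$, where $h_j=\smatrix{1&j\\0&\ell}$ for $j<\ell$ and $h_\ell=\delta_\ell\smatrix{\ell&0\\0&1}$. Then
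\[
 \langle d\rangle\{a\to b\}=\{\delta_da\to\delta_db\},\qquad T_\ell\{a\to b\}=\sum_j\{h_ja\to h_jb\}.
\]
Let $W_\ell\subset G[\ell]^2$ be the scheme of pairs $(s,t)$ that generate a cyclic group.

\begin{theorem}\label{main}
Let $P\in G(F)$ have exact order $N$, and put $\omega=\{-1,g(P)/g(-P)\}$. There is a homomorphism $\Theta\colon H\to(K_2(F)\otimes\Lambda)/\langle\omega\rangle$ with the following property. If $(b_i,d_i)_{i=0}^k$ is a connecting sequence for $\gamma\in\Gamma$ and $x_i=d_iP$, then
\begin{align}
 \Theta(\vg)&=\sum_{i=1}^kc(x_{i-1},x_i),\label{formula}\\
 \Theta(\langle d\rangle\vg)&=\sum_{i=1}^kc(dx_{i-1},dx_i),\label{diamond}\\
 \Theta(T_\ell\vg)&=\sum_{i=1}^k\Bigl(\ell\,c(x_{i-1},x_i)+\Tr_{(s,t)\in W_\ell}c(x_{i-1}+s,x_i+t)\Bigr)\label{hecke}
\end{align}
for $d$ prime to $N$ and primes $\ell\nmid N$.
\end{theorem}

\begin{proof}
Define $\phi\colon\Z^2\to G(F)$ by $\phi(b,d)=dP$. We identify primitive vectors with their rays.

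\emph{Step 1: arcs.} The good vectors $\pm(0,1)$ and $\pm(-1,1)$ cut the circle of directions into four cones. The sum of their classes is
\[
 c(P,P)+c(P,-P)+c(-P,-P)+c(-P,P)=\{g(-P),g(-P)\}+\{g(P),g(P)\}=\omega,
\]
because $\{a,a\}=\{-1,a\}$ has order at most $2$.

Now take an interval with good endpoints in the universal cover $\R$ of the circle. Subdivide it into cones of good rays, and add their classes. Two subdivisions have a common refinement, so the result is well defined by Proposition \ref{xi}a. It is additive in the interval and invariant under translation by $2\pi$, so every interval of length $2\pi$ receives the value $\omega$. Modulo $\omega$, we therefore obtain classes $\bxi(\alpha,\beta)$ for all pairs of good rays. They agree with $\xi_\phi$ on cones and satisfy
\[
 \bxi(\alpha,\rho)+\bxi(\rho,\beta)=\bxi(\alpha,\beta).
\]

\emph{Step 2: the homomorphism.} For $\gamma\in\Gamma$ we have $\phi\circ\gamma=\phi$, so $\bxi$ is $\Gamma$-invariant by Proposition \ref{xi}c. Hence $\Theta(\gamma)=\bxi(\alpha,\gamma\alpha)$ is independent of the good ray $\alpha$, and it is a homomorphism on $\Gamma$. Taking $\alpha=v_0$ gives \eqref{formula}.

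The map $\gamma\mapsto\vg$ identifies $H_1(X_1(N)(\C),\Z)$ with the quotient of $\Gamma^{\mathrm{ab}}$ by the parabolic elements. As $N\ge5$, a parabolic $\gamma\in\Gamma$ has trace $2$ and so fixes a primitive vector $v$. If $v$ is good, then $\Theta(\gamma)=0$. Otherwise choose $w$ with $v\wedge w=1$. The vectors $w+jv$, among which is $\gamma w$, all have the same image $x\ne0$ under $\phi$, and consecutive ones form a basis. Thus $\Theta(\gamma)$ is a multiple of $c(x,x)=0$.

Complex conjugation acts on homology through conjugation by $\epsilon=\smatrix{1&0\\0&-1}$. If $v\wedge w=1$ and $(\phi(v),\phi(w))=(x,y)$ with $x,y\ne0$, then $\epsilon w\wedge\epsilon v=1$ and
\[
 \bxi(\epsilon v,\epsilon w)=-c(-y,-x)=c(x,y)=\bxi(v,w).
\]
By Lemma \ref{connect}, $\bxi$ is $\epsilon$-invariant, so $\Theta$ factors through $H$. Finally, $\langle d\rangle\vg$ is the class of $\delta_d\gamma\delta_d^{-1}$ and $\phi\circ\delta_d=d\phi$. Computing along the sequence $(\delta_dv_i)$ gives \eqref{diamond}.

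\emph{Step 3: Hecke operators.} The matrices $h_j^*=\ell h_j^{-1}$ have bottom row $(0,1)$ modulo $N$, so $\phi\circ h_j^*=\phi$. The lattices $L_j=h_j^*\Z^2$ are the $\ell+1$ sublattices of index $\ell$ in $\Z^2$. Since $\ell\nmid N$, the maps $\phi$ and $\phi|_{L_j}$ have the same good rays. It follows that $h_j$ preserves good rays.

Let $v,w$ be a good basis of $\Z^2$ with $v\wedge w=1$, and put $(x,y)=(\phi(v),\phi(w))$. Parts c and b of Proposition \ref{xi} give
\[
 \xi_\phi(h_jv,h_jw)=\xi_{\phi|_{L_j}}(v,w)=\Tr_{\eta\in\Hom(\Z^2/L_j,\,G)}c(x+\eta(v),y+\eta(w)).
\]
Identify $\eta$ with the point $(\eta(v),\eta(w))$ of $W_\ell$. The zero point occurs for all $\ell+1$ values of $j$. Every other point of $W_\ell$ occurs for exactly one $j$, the one with $L_j=\ker\eta$. Therefore
\begin{equation}\label{key}
 \sum_j\xi_\phi(h_jv,h_jw)=\ell\,c(x,y)+\Tr_{(s,t)\in W_\ell}c(x+s,y+t).
\end{equation}

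Write $h_j\gamma=\gamma_jh_{\tau(j)}$, with $\gamma_j\in\Gamma$ and $\tau$ a permutation. Then $T_\ell\vg=\sum_j\vg_j$, so
\[
 \Theta(T_\ell\vg)=\sum_j\bxi(h_{\tau(j)}v_0,h_j\gamma v_0)=\sum_j\bxi(h_jv_0,h_j\gamma v_0)=\sum_i\sum_j\xi_\phi(h_jv_{i-1},h_jv_i).
\]
Substituting \eqref{key} gives \eqref{hecke}.
\end{proof}

\section{The cyclotomic cocycle}\label{cyclo}

Take $F=\Q(\mu_N)$, $G=\gm$, $\Lambda=\Z$, $P=\zeta$ and $g(x)=1-x$. We write $G$ multiplicatively, so that $c(x,y)=\{1-y,1-x^{-1}\}$. We check the two relations and then prove Theorem A.

\subsection{Relations among symbols}

Evaluating $T^n-x$ at $T=1$ gives (D). Next,
\[
 c(x,x)=\{1-x,-(1-x)\}-\{1-x,x\}=0.
\]
For the rest of (M) we use, as in \cite{Bu,Sh1}, the identity
\[
 \frac{1-y}{1-xy}+\frac{1-x^{-1}}{1-(xy)^{-1}}=1.
\]
The Steinberg symbol of the two summands vanishes, and it expands to
\[
 c(x,y)-c(xy,y)-c(x,xy)+c(xy,xy).
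\]
So Theorem \ref{main} applies, with $\omega=\{-1,-\zeta\}$. This class is Galois invariant, since in computing $\sigma_d\omega$ we may take $d$ odd, and then $-\zeta^d=(-\zeta)^d$.

\subsection{The Eisenstein property}

\begin{proof}[Proof of Theorem A]
Set $\Pi_N=\Theta$. Equations \eqref{formula} and \eqref{diamond} give the explicit formula and the action of $\langle d\rangle$. Here $W_\ell$ is all of $\mu_\ell^2$, so by \eqref{dist},
\[
 \Tr_{(s,t)\in W_\ell}c(xs,yt)=c(x^\ell,y^\ell)=\sigma_\ell\,c(x,y)\qquad(x,y\in\mu_N-\{1\}).
\]
Thus \eqref{hecke} says that $\Pi_N\circ T_\ell=(\ell+\sigma_\ell)\circ\Pi_N$.

It remains to see that the values lie in the kernel $K_2(\Z[\mu_N])$ of the tame symbols, which contains $\omega$. We argue as in \cite[\S4.2]{SV}. Let $\mathfrak p$ be a prime of $F$ above $p$. If $N$ has a prime factor $r\ne p$, use Lemma \ref{connect} to choose a connecting sequence with $r\nmid d_i$ for all $i$. Then every $1-\zeta^{\pm d_i}$ is a unit at $\mathfrak p$, and the tame symbol is trivial.

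Otherwise $N$ is a power of $p$, and we choose a sequence with $p\nmid d_i$. Each $1-\zeta^{\pm d_i}$ is then a uniformizer, congruent to $\pm d_i(1-\zeta)$ modulo $\mathfrak p^2$. The tame symbol of the $i$th term is $d_{i-1}/d_i\in\F_p^\times$, and the product of these is $d_0/d_k=1$.
\end{proof}

\section{The cocycle for modular curves}\label{modular}

Let $Y=Y_1(N)$ and $X=X_1(N)$ over $\Q$, let $F=\Q(Y)$, and let $(E,P)$ be the universal pair over $F$. We verify (D) and (M) with $\Lambda=\Q$ in \S\S\ref{siegel}--\ref{threeterm}, control torsion in \S\ref{torsion}, and prove Theorem B in \S\ref{proofB}.

\subsection{Siegel units}\label{siegel}

For any elliptic curve $A$ over a field $k$ and any $m>1$ prime to $6$, let ${}_m\theta_A$ be Kato's norm-invariant function with divisor $m^2(0)-A[m]$. For a nonzero torsion point $x\in A(k)$, put
\[
 g_A(x)={}_m\theta_A(x)\otimes(m^2-1)^{-1}\in k^\times\otimes\Q,
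\]
where $m$ is congruent to $1$ modulo the order of $x$. This is independent of $m$. We use three classical facts \cite[\S1]{Ka}, \cite[Chapter 2]{KL}, all read in $\bar k^\times\otimes\Q$.
\begin{itemize}
\item[(S1)] For an isogeny $\pi\colon A\to A'$ and a nonzero torsion point $y$, we have $\prod_{\pi x=y}g_A(x)=g_{A'}(y)$. In particular, $g_A$ is even and satisfies (D).
\item[(S2)] Let $\wp$ and $\Delta$ be the first coordinate and the discriminant of a Weierstrass model. If $x$, $y$ and $x\pm y$ are nonzero torsion points, then
\[
 \wp(x)-\wp(y)=\Delta^{1/6}\,\frac{g_A(x+y)\,g_A(x-y)}{g_A(x)^2\,g_A(y)^2}.
\]
\item[(S3)] On the Tate curve $\gm/q^\Z$, at a nonzero point $\eta q^a$ with $\eta$ a root of unity and $0\le a<1$ rational, the value of $g$ is
\[
 q^{(a^2-a+1/6)/2}\prod_{n\ge0}(1-\eta q^{n+a})\prod_{n\ge1}(1-\eta^{-1}q^{n-a}).
\]
\end{itemize}
For $N\nmid u$, put $g_u=g_E(uP)$. The group $\mathcal O(Y)^\times\otimes R$ is torsion-free. It contains $g_u$, because for each prime $p\nmid6N$ we can choose $m$ with $p\nmid m^2-1$.

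The operator $[d]'$ is pullback by $(E,P)\mapsto(E,dP)$, so $[d]'g_u=g_{du}$. Let $Y'$ classify triples $(E,P,C)$ with $C$ a subgroup of prime order $\ell\nmid N$. Let $\pi_1,\pi_2\colon Y'\to Y$ send such a triple to $(E,P)$ and $(E/C,P)$. Then $T'_\ell=\pi_{1*}\pi_2^*$ acts on $K_2(Y)$ and $K_2(X)$, and
\begin{equation}\label{Tprime}
 T'_\ell\{g_u,g_v\}=\Tr_C\{g_{E/C}(uP),g_{E/C}(vP)\},
\end{equation}
where $C$ runs over the $F$-scheme of subgroups of $E$ of order $\ell$.

\subsection{The three-term relation}\label{threeterm}

The next proof is Brunault's averaging argument \cite{Br2}, shortened by allowing rational coefficients and points of higher order.

\begin{proposition}\label{manin}
The function $g_E$ satisfies \textup{(M)} with $\Lambda=\Q$.
\end{proposition}

\begin{proof}
We may work over $\bar F$. Write $\bar F^\times\otimes\Q$ additively, put $[x]=g_E(x)$ and $[0]=0$, and write $a\cdot b$ for the Steinberg symbol, which is now alternating. In particular $c(x,x)=0$. Put
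\[
 S(a_1,a_2,a_3)=a_1\cdot a_2+a_2\cdot a_3+a_3\cdot a_1=(a_1-a_3)\cdot(a_2-a_3).
\]
This is unchanged when one element is added to all the $a_i$, and it vanishes when two of them agree. By the Steinberg relation, it also vanishes when they are the classes of three elements of $\bar F^\times$ with sum zero.

Let $p_1,p_2,p_3$ be torsion points. For each cyclic permutation $(i,j,k)$ of $(1,2,3)$, put
\[
 U_i=[p_j-p_k]+[p_j+p_k]+2[p_i].
\]
We claim that $S(U_1,U_2,U_3)=0$. If $p_i=0$ or $p_j=\pm p_k$ for some $i$, then $U_j=U_k$. Otherwise, (S2) shows that $U_i$ is the class of $\wp(p_j)-\wp(p_k)$ plus an element independent of $i$. These three differences have sum zero, which proves the claim.

Choose $n$ killing the $p_i$, and replace each $p_i$ by $p_i+t$ with $t\in E[2n]$. Then $U_i$ becomes $A_i+B_i+2D_i$, where
\[
 A_i=[p_j-p_k],\qquad B_i=[2t+p_j+p_k],\qquad D_i=[t+p_i].
\]
Summing over cyclic permutations, the claim expands to
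\begin{multline*}
 0=S(A_1,A_2,A_3)+\sum_iA_i\cdot(B_j-B_k+2D_j-2D_k)\\
 +\sum_i\bigl(B_j\cdot B_k+2B_i\cdot(D_j-D_k)+4D_j\cdot D_k\bigr).
\end{multline*}
Now average over $t$. The averages of $B_i$ and $D_i$ do not depend on $i$, so the first sum disappears. The substitution $t\mapsto-t-p_j-p_k$ fixes $B_i$ and exchanges $D_j$ with $D_k$. Hence $B_i\cdot(D_j-D_k)$ and $D_j\cdot D_k$ have average zero. If $2e=p_j+p_k$, then $e\in E[2n]$, and $t\mapsto-t-p_i-e$ exchanges $B_j$ with $B_k$. Hence $B_j\cdot B_k$ also has average zero.

We are left with $S(A_1,A_2,A_3)=0$. Taking $(p_1,p_2,p_3)=(-y,x,0)$ gives
\[
 [y]\cdot[x]=[x+y]\cdot[x]+[y]\cdot[x+y],
\]
which is the required relation.
\end{proof}

\subsection{Torsion in $K_2(Y)$}\label{torsion}

We quote two results.
\begin{itemize}
\item (Suslin \cite[Theorem 1.8]{Su}) If a field $K$ contains a primitive $p$th root of unity $\zeta_p$, then every element of $K_2(K)$ killed by $p$ has the form $\{\zeta_p,f\}$ with $f\in K^\times$.
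\item (Oort--Tate \cite{TO}; see also \cite[\S3.4]{Ra}) Let $J/\Q$ be an abelian variety with good reduction at $p$. On a Galois-stable subgroup of $J(\bar\Q)$ of order $p$, inertia at $p$ acts either trivially or by the mod $p$ cyclotomic character $\chi$.
\end{itemize}
The second applies to the Jacobian $J$ of $X$ whenever $p\nmid N$ \cite{KM}. A similar restriction on inertia enters \cite[\S7.2]{SV}, where it is used to remove the auxiliary prime.

\begin{proposition}\label{constant}
Let $p\nmid6N$ be prime. Every $\kappa\in K_2(Y)$ with $p\kappa=0$ comes from $K_2(\Q)$.
\end{proposition}

\begin{proof}
The residue fields of the cusps lie in $\Q(\mu_N)$, which contains no primitive $p$th root of unity. So the tame symbols of $\kappa$ are trivial at all points of $X$.

Let $k=\Q(\mu_p)$. By Suslin's theorem, the restriction of $\kappa$ to $k(X)$ is $\{\zeta_p,f\}$ for some $f$. It is fixed by $\Gal(k/\Q)$, and $\sigma\{\zeta_p,f\}=\{\zeta_p,(\sigma f)^{\chi(\sigma)}\}$. This Galois group has order $p-1$, so we may replace $f$ by $\prod_\sigma(\sigma f)^{-\chi(\sigma)}$. It then acts by $\chi^{-1}$ on the class of $f$ modulo $p$th powers.

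The tame symbol of $\{\zeta_p,f\}$ at a point is $\zeta_p^{\pm\mathrm{ord}f}$, so $\dv f=pD$ for a divisor $D$ on $X_k$. Galois acts by $\chi^{-1}$ on the class of $D$ in $J[p]$. Since $p\ge5$, this character is neither $1$ nor $\chi$ on inertia at $p$. By Oort--Tate, $D$ is principal. Thus $f$ is a $p$th power times a constant $a\in k^\times$, and $\kappa$ restricts to $\{\zeta_p,a\}$. Taking the norm to $F$ shows that $-\kappa=(p-1)\kappa$ comes from $K_2(\Q)$.
\end{proof}

The Tate curve with parameter $q=t^N$ and point $P=t$ gives an embedding $F\to\Q(\!(t)\!)$. Taking leading coefficients in both entries of a symbol defines a homomorphism $K_2(\Q(\!(t)\!))\to K_2(\Q)$. The composite $\lambda\colon K_2(Y)\to K_2(\Q)$ is the identity on $K_2(\Q)$. By Proposition \ref{constant}, the group
\[
 \Kz=(\ker\lambda)\otimes R\subset K_2(Y)\otimes R
\]
is torsion-free. Consequently, \emph{$\Kz$ injects into $K_2(\bar F)\otimes\Q$}.

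\begin{lemma}\label{cusp}
The classes $\{g_u,g_v\}$ and $T'_\ell\{g_u,g_v\}$ lie in $\Kz$.
\end{lemma}

\begin{proof}
Over $\Q(\!(t)\!)$, the scheme of subgroups $C$ in \eqref{Tprime} has two closed points. One is $C=\mu_\ell$, with residue field $\Q(\!(t)\!)$; the quotient is the Tate curve with parameter $t^{N\ell}$ and point $t^\ell$. The other is $C=\langle s^N\rangle$ with $s^\ell=t$, with residue field $\Q(\!(s)\!)$; the quotient is the Tate curve with parameter $s^N$ and point $s^\ell$.

For these two curves and for $E$ itself, (S3) shows that each Siegel unit in question is a power of the uniformizer times a principal unit, after tensoring with $R$. The principal units form a divisible group, and the symbol of a uniformizer with itself is killed by $2$. So the symbol of two such Siegel units is divisible by every positive integer. This property is preserved by the norm to $\Q(\!(t)\!)$ and by taking leading coefficients. But $K_2(\Q)$ is a direct sum of finite groups \cite[\S11]{Mi}, so the only element of $K_2(\Q)\otimes R$ with this property is zero.
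\end{proof}

\subsection{Hecke equivariance}\label{proofB}

\begin{proof}[Proof of Theorem B]
By (S1) and Proposition \ref{manin}, Theorem \ref{main} applies to $(E,P)$ with $\Lambda=\Q$ and $\omega=0$. By \eqref{formula} and Lemma \ref{cusp}, the map $\Theta$ takes values in the subgroup $\Kz$ of $K_2(F)\otimes\Q$. This defines $z_N\colon H\to\Kz$, with the stated formula. Equation \eqref{diamond} gives the action of $\langle d\rangle$.

Both $z_N(T_\ell\vg)$ and $T'_\ell z_N(\vg)$ lie in $\Kz$, so it suffices to compare them in $K_2(\bar F)\otimes\Q$. Over $\bar F$, a nonzero point of $W_\ell$ lies in $C\times C$ for exactly one subgroup $C$ of order $\ell$, while zero lies in all $\ell+1$ of them. For nonzero multiples $x,y$ of $P$, bilinearity and (S1) therefore give
\begin{align*}
 \ell\,c(x,y)+\sum_{(s,t)\in W_\ell}c(x+s,y+t)
 &=\sum_C\sum_{s,t\in C}\{g_E(y+t),g_E(-x-s)\}\\
 &=\sum_C\{g_{E/C}(y),g_{E/C}(-x)\}.
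\end{align*}
By \eqref{hecke} and \eqref{Tprime}, this proves that $z_N\circ T_\ell=T'_\ell\circ z_N$.

It remains to show that $z_N(\vg)$ has trivial tame symbol at each cusp. Since $\Q(\mu_N)^\times\otimes R$ is torsion-free, we may check this over $\bar\Q(\!(q^{1/N})\!)$ with rational coefficients. There $E$ is the Tate curve and $P=\eta q^a$, with $\eta\in\mu_N$ and $a\in\frac1N\Z/\Z$. Let $r$ be the order of $a$. If $r>1$, choose a connecting sequence with $r\nmid d_i$ for all $i$. By (S3), every $g_{d_i}$ has leading coefficient $1$, so the tame symbol is trivial. If $r=1$, every $g_{d_i}$ has the same order of vanishing $e$, and has leading coefficient $1-\eta^{d_i}$. The tame symbol is then
\[
 \prod_{i=1}^k\Bigl(\frac{1-\eta^{d_{i-1}}}{1-\eta^{d_i}}\Bigr)^e=1,
\]
because $d_0\equiv d_k\bmod N$.
\end{proof}

\subsection{Comparison with the map of Sharifi and Venkatesh}\label{compare}

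This subsection only matches definitions. We use coefficients in $\Z[\frac1{30N}]$. For a prime $n\nmid N$, form $Y'$ with subgroups $C$ of order $n$. Let $\theta$ and $\theta'$ be the norm-invariant functions, over $Y$ and $Y'$ respectively, with divisors $n^2(0)-E[n]$ and $nC-E[n]$. Put
\[
 \langle u,v\rangle_n=\{\theta(uP),\theta(vP)\}-\pi_{1*}\{\theta'(uP),\theta'(vP)\},\qquad
 {}_nz(\vg)=\sum_i\langle d_i,-d_{i-1}\rangle_n.
\]
The map of \cite[\S\S6.3--6.4, 7.1--7.2]{SV} is characterized as the unique homomorphism $z$ such that $z\circ V_n={}_nz$ for all such $n$, where $V_n=n^4-n^2T_n+n\langle n\rangle$.

\begin{proposition}
The map $z_N$ of Theorem B satisfies $z_N\circ V_n={}_nz$. It therefore agrees with the map of \cite{SV} after $5$ is inverted.
\end{proposition}

\begin{proof}
We have the identities
\[
 \theta(uP)=g_u^{n^2}/g_{nu},\qquad \theta'(uP)=(\pi_2^*g_u)^n/g_{nu},\qquad \pi_{1*}\pi_2^*g_u=g_u^n\,g_{nu}.
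\]
They may be checked rationally, since the unit groups are torsion-free with our coefficients. The last follows from (S1). For the second, take $m>1$ with $m\equiv1\bmod6nN$, and let $\pi\colon E\to E/C$ be the quotient map. The functions $\theta'^{\,m^2}/[m]^*\theta'$ and $(\pi^*{}_m\theta_{E/C})^n/[n]^*{}_m\theta_E$ have the same divisor and are invariant under norms prime to $mn$. Hence they agree up to torsion, and we evaluate them at $uP$. The first identity is proved in the same way.

Put $b=\{g_u,g_v\}$ and $b'=\{g_u,g_{nv}\}+\{g_{nu},g_v\}$. Bilinearity and the projection formula give
\begin{align*}
 \{\theta(uP),\theta(vP)\}&=n^4b-n^2b'+[n]'b,\\
 \pi_{1*}\{\theta'(uP),\theta'(vP)\}&=n^2T'_nb-n^2b'+(1-n)[n]'b.
\end{align*}
Thus ${}_nz=(n^4-n^2T'_n+n[n]')\circ z_N$, and this equals $z_N\circ V_n$ by Theorem B.
\end{proof}

\begin{thebibliography}{BPPS}

\bibitem[Br1]{Br1} F. Brunault, \emph{Beilinson--Kato elements in $K_2$ of modular curves}, Acta Arith. 134 (2008), 283--298.

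\bibitem[Br2]{Br2} F. Brunault, \emph{On the $K_4$ group of modular curves}, arXiv:2009.07614.

\bibitem[Bu]{Bu} C. Busuioc, \emph{The Steinberg symbol and special values of $L$-functions}, Trans. Amer. Math. Soc. 360 (2008), 5999--6015.

\bibitem[BPPS]{BPPS} C. Busuioc, J. Park, O. Patashnick and G. Stevens, \emph{Modular symbols with values in Beilinson--Kato distributions}, arXiv:2311.14620.

\bibitem[FK]{FK} T. Fukaya and K. Kato, \emph{On conjectures of Sharifi}, Kyoto J. Math. 64 (2024).

\bibitem[GS]{GS} P. Gille and T. Szamuely, \emph{Central simple algebras and Galois cohomology}, Cambridge University Press, 2006.

\bibitem[Go]{Go} A. Goncharov, \emph{Euler complexes and geometry of modular varieties}, Geom. Funct. Anal. 17 (2008), 1872--1914.

\bibitem[Ka]{Ka} K. Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque 295 (2004), 117--290.

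\bibitem[KM]{KM} N. Katz and B. Mazur, \emph{Arithmetic moduli of elliptic curves}, Ann. of Math. Studies 108, 1985.

\bibitem[KL]{KL} D. Kubert and S. Lang, \emph{Modular units}, Springer, 1981.

\bibitem[LW]{LW} E. Lecouturier and J. Wang, \emph{Level compatibility in Sharifi's conjecture}, arXiv:2208.06921.

\bibitem[Mi]{Mi} J. Milnor, \emph{Introduction to algebraic $K$-theory}, Ann. of Math. Studies 72, 1971.

\bibitem[Ra]{Ra} M. Raynaud, \emph{Sch\'emas en groupes de type $(p,\dots,p)$}, Bull. Soc. Math. France 102 (1974), 241--280.

\bibitem[Sh1]{Sh1} R. Sharifi, \emph{A reciprocity map and the two-variable $p$-adic $L$-function}, Ann. of Math. 173 (2011), 251--300.

\bibitem[Sh2]{Sh2} R. Sharifi, \emph{Through the lens of the Eisenstein ideal}, arXiv:2610.04943.

\bibitem[SV]{SV} R. Sharifi and A. Venkatesh, \emph{Eisenstein cocycles in motivic cohomology}, Compositio Math. 160 (2024), 2407--2479. Statements and section numbers refer to the preprint, arXiv:2011.07241.

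\bibitem[So]{So} D. Solomon, \emph{Algebraic properties of Shintani's generating functions: Dedekind sums and cocycles on $\mathrm{PGL}_2(\Q)$}, Compositio Math. 112 (1998), 333--362.

\bibitem[St]{St} G. Stevens, \emph{$K$-theory and Eisenstein series}, unpublished manuscript, as cited in \cite{SV}.

\bibitem[Su]{Su} A. Suslin, \emph{Torsion in $K_2$ of fields}, $K$-Theory 1 (1987), 5--29.

\bibitem[TO]{TO} J. Tate and F. Oort, \emph{Group schemes of prime order}, Ann. Sci. \'Ecole Norm. Sup. (4) 3 (1970), 1--21.

\bibitem[X1]{X1} P. Xu, \emph{Symbols for toric Eisenstein cocycles and arithmetic applications}, arXiv:2402.00294.

\bibitem[X2]{X2} P. Xu, \emph{Localization and elliptic motivic relations}, arXiv:2608.00300.

\end{thebibliography}

\end{document}
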